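\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{leftmargin=*}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\Tor}{\mathcal{T}_{s_z}}
\newcommand{\Sig}{\Sigma_K^{s_z}}
\newcommand{\Gop}{\mathcal{G}_K^{s_z}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
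\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Spin conductance equals spin conductivity]
{Spin conductance equals spin conductivity:\\[1mm]
a short proof for the Kubo-like terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcelli, Panati and Tauber proved that the Kubo-like spin conductance and spin
conductivity of a gapped, periodic, near-sighted Hamiltonian on a
two-dimensional lattice exist and coincide, even when spin is not conserved.
We give a short and self-contained proof of their theorem. All the quantities
involved are read off from one rapidly decaying real function on $\Z^2$. Its sum
is the average spin torque-response, and vanishes. Its first moment is the
conductivity. The conductance is a telescoping series whose value is the same
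first moment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The link between topology and transport, discovered in the Quantum Hall Effect
\cite{TKNN}, is expressed by a Kubo formula which comes in two versions. One
contains position operators and gives a conductivity, the other contains switch
functions and gives a conductance. For charge transport the two agree
\cite{ASS}. The Quantum Spin Hall Effect \cite{KM} raises the same question for
spin, with a new difficulty: the Hamiltonian $H$ need not commute with the spin
component $S_z$.

Starting from the proper spin current $\iu[H,\mathbf{X}S_z]$ of \cite{SZXN},
Marcelli, Panati and Tauber \cite{MPT} singled out three operators. In terms of
the Fermi projection $P$ and of
\begin{equation}\label{eq:K}
K(f,g):=\iu P\,\big[[P,fS_z],[P,g]\big]\,P ,
\end{equation}
where $f,g$ are real functions of position, they are
\begin{equation}\label{eq:three}
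\begin{gathered}
\Sig:=K(X_1,X_2),\qquad \Gop(\Lambda_1,\Lambda_2):=K(\Lambda_1,\Lambda_2),\\
\Tor:=K(1,X_2).
\end{gathered}
\end{equation}
Here $X_j$ and $\Lambda_j$ are the position operator and a switch function in
direction $j$. These operators give rise, respectively, to
\begin{enumerate}[label=(\alph*)]
\item the \emph{Kubo-like spin conductivity} $\sigma_K^{s_z}:=\tau(\Sig)$,
where $\tau$ is the trace per unit volume;
\item the \emph{Kubo-like spin conductance} $G_K^{s_z}(\Lambda_1,\Lambda_2)$,
the limit of the trace of $\Gop(\Lambda_1,\Lambda_2)$ over wider and wider
vertical stripes;
\item the \emph{average spin torque-response} $\tau(\Tor)$.
\end{enumerate}
In general $\Sig$ is not periodic and $\Gop$ is not trace class, so even the
existence of (a) and (b) needs an argument. The main result of \cite{MPT} is
that (c) vanishes and that (a) and (b) exist and are equal.

The proof in \cite{MPT} establishes trace class properties by means of
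exponential weights, in the manner of \cite{EGS}. It shows by cyclicity of the
trace that the conductance does not depend on $\Lambda_1$, then chooses for
$\Lambda_1$ a rescaled, truncated position function. This splits the conductance
into three terms, which are evaluated by two lemmas converting switch functions
into position operators. The result is reviewed in \cite{MM}. The vanishing of
the torque is extended in \cite{MPTe,MM}, and the full spin conductivity,
including the terms which are not Kubo-like, is studied in \cite{MPTe,FM}.
Qiu and Zhang \cite{QZ} consider a different spin conductance. They prove its
existence by separating a torque term from a trace class remainder for a special
$\Lambda_1$, and then prove independence of $\Lambda_1$.

Here we compute the conductance directly, for arbitrary switch functions. We
exhibit a rapidly decaying function $t$ on $\Z^2$, which we call the
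\emph{torque profile}, such that
\begin{gather*}
\tau(\Tor)=\sum_{\bm}t(\bm)=0,\qquad \sigma_K^{s_z}=\sum_{\bm}m_1\,t(\bm),\\
G_K^{s_z}(\Lambda_1,\Lambda_2)=\sum_{a\in\Z}\Big(\sum_{\bm}t(\bm)\,\Lambda_1(a+m_1)\Big).
\end{gather*}
Since $t$ has zero sum, $\Lambda_1(a+m_1)$ may be replaced by
$\Lambda_1(a+m_1)-\Lambda_1(a)$, whose sum over $a$ is $m_1$. This one step gives
the existence of the conductance, its value, and its independence of the switch
functions. The exponential weights, the cyclicity arguments for infinite
matrices, the special choice of $\Lambda_1$ and the splitting into three terms
are no longer needed.

Several ingredients are borrowed. The telescoping identity for switch functions,
and its use to produce position operators, go back to \cite{ASS}; our Lemmas
\ref{lem:switch} and \ref{lem:stripe} are elementary counterparts of
\cite[Lemmas B.1 and B.2]{MPT}. The proof that $t$ has zero sum is a variant of
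that of \cite[Theorem 2.8]{MPT}. The physical idea that a torque with zero
average contributes to the spin current through its dipole density is in
\cite{SZXN}. Our contribution is the reduction of the whole theorem to the
function $t$. Everything we use beyond textbook analysis is proved below.

\section{Setting and main results}

We keep the setting of \cite{MPT}, whose statements we cite with the numbering
of the first arXiv version. The Hilbert space is
$\Hi=\ell^2(\Z^2)\otimes\C^N\otimes\C^2$. An operator $A$ is described by its
blocks $A_{\bm,\bn}$, $\bm,\bn\in\Z^2$, which are $2N\times 2N$ matrices. We
write $\abs{\,\cdot\,}$ and $\tr$ for the norm and the trace of a block, and
$\norm{\,\cdot\,}$ and $\Tr$ for those on $\Hi$. We call $A$ \emph{periodic} if
$A_{\bm+\bp,\bn+\bp}=A_{\bm,\bn}$ for all $\bm,\bn,\bp\in\Z^2$.

Functions on $\Z^2$ act by multiplication; in particular $X_j$ multiplies by
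$n_j$. The spin $S_z$ acts on the factor $\C^2$ as half the Pauli matrix $s_z$,
and we use the same symbol for its diagonal block.

\begin{assumption}\label{ass:H}
The operator $H$ on $\Hi$ is bounded and self-adjoint, and
\begin{enumerate}[label={\rm (H$_\arabic*$)}]
\item $H$ is near-sighted:
$\abs{H_{\bm,\bn}}\le C\ee^{-\norm{\bm-\bn}_1/\zeta}$ for some $C,\zeta>0$;
\item $H$ is periodic;
\item the Fermi energy $\mu$ lies in a gap of the spectrum of $H$.
\end{enumerate}
\end{assumption}

We set $P:=\chi_{(-\infty,\mu)}(H)$ and $P^\perp:=1-P$. The products in
\eqref{eq:K} are understood on rapidly decaying sequences, see
Section~\ref{sec:machinery}.

\begin{definition}
A \emph{switch function} is a map $\Lambda\colon\Z\to[0,1]$ which equals $0$ near
$-\infty$ and $1$ near $+\infty$. It need not be monotone. A switch function
$\Lambda_j$ in direction $j$ acts on $\Hi$ as multiplication by $\Lambda_j(n_j)$.
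\end{definition}

\begin{definition}
For $L\in2\N+1$, let $\chi_L$ be the indicator of the square
$\{\abs{n_1},\abs{n_2}\le L/2\}$ and $\chi_{1,L}$ that of the stripe
$\{\abs{n_1}\le L/2\}$. The \emph{trace per unit volume} and the
\emph{directional principal value trace} of $A$ are
\[
\tau(A):=\lim_{L\to\infty}\frac{1}{L^2}\Tr(\chi_LA\chi_L),\qquad
1\text{-}\mathrm{pvTr}(A):=\lim_{L\to\infty}\Tr(\chi_{1,L}A\chi_{1,L}),
\]
provided that the truncated operators are trace class and the limits, taken over
odd $L$, exist.
\end{definition}

Thus
$G_K^{s_z}(\Lambda_1,\Lambda_2):=1\text{-}\mathrm{pvTr}\big(\Gop(\Lambda_1,\Lambda_2)\big)$.
Note that $\Tr(\chi_1A\chi_1)=\tr A_{\bo,\bo}$, and that $\tau(A)$ exists and
equals this number whenever $\tr A_{\bn,\bn}$ does not depend on $\bn$.

The next three statements are Lemma 2.7 and Theorems 2.8 and 2.9 of \cite{MPT}.
Assumption~\ref{ass:H} is in force from now on.

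\begin{lemma}\label{lem:torque}
The operator $\Tor$ is bounded and periodic, and its trace per unit volume exists
and equals $\Tr(\chi_1\Tor\chi_1)$.
\end{lemma}

\begin{theorem}[No average torque]\label{thm:torque}
One has $\tau(\Tor)=0$.
\end{theorem}

\begin{theorem}[Conductance equals conductivity]\label{thm:main}
Let $\Lambda_1,\Lambda_2$ be any switch functions in directions $1$ and $2$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The conductance $G_K^{s_z}(\Lambda_1,\Lambda_2)$ exists, is finite, and
does not depend on $\Lambda_1$.
\item For all $\bm,\bn,\bp\in\Z^2$,
\begin{equation}\label{eq:cov}
(\Sig)_{\bm,\bn}=(\Sig)_{\bm-\bp,\bn-\bp}+p_1\,(\Tor)_{\bm-\bp,\bn-\bp}.
\end{equation}
The conductivity $\sigma_K^{s_z}$ exists and equals $\Tr(\chi_1\Sig\chi_1)$.
\item One has $G_K^{s_z}(\Lambda_1,\Lambda_2)=\sigma_K^{s_z}$. Hence the
conductance does not depend on $\Lambda_2$ either.
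\end{enumerate}
\end{theorem}

\begin{remark}
Two comments on these statements.
\begin{enumerate}[label=(\roman*)]
\item In the first arXiv version of \cite{MPT}, the last term of \eqref{eq:cov}
carries a minus sign. This is a slip, with no effect on the other conclusions.
Indeed, the two signs are compatible only if $\Tor=0$, and
Appendix~\ref{app:example} gives an example with $\Tor\neq0$.
\item The proof gives a little more. The series over the columns of the stripe
converges absolutely, so the stripes need not be centered at the origin.
Moreover, $S_z$ may be replaced by any Hermitian matrix on $\C^N\otimes\C^2$.
\end{enumerate}
\end{remark}

\section{Machinery: localization and switch functions}\label{sec:machinery}

We need three elementary facts. The first one is standard. \emph{Rapid decay}
means decay faster than any inverse power.

\begin{lemma}\label{lem:P}
The projection $P$ is periodic, and $\bv\mapsto P_{\bv,\bo}$ decays rapidly.
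\end{lemma}

\begin{proof}
Fourier series turn $H$ into multiplication by the smooth Hermitian matrix
$h(\bk)=\sum_{\bv}H_{\bv,\bo}\,\ee^{-\iu\bk\cdot\bv}$ on the torus. By
continuity, the spectrum of each $h(\bk)$ lies in that of $H$. Let $\gamma$ be a
circle in the resolvent set of $H$ which encloses exactly the spectrum below
$\mu$. Then $P$ becomes multiplication by
$p(\bk)=\frac{1}{2\pi\iu}\oint_\gamma(z-h(\bk))^{-1}\mathrm{d}z$. This function
is smooth, and the $P_{\bv,\bo}$ are its Fourier coefficients.
\end{proof}

Consequently $P$, $S_z$ and all polynomially bounded functions of position
preserve the space of rapidly decaying sequences. On this space \eqref{eq:K}
makes sense for polynomially bounded $f,g$, and products are computed by
absolutely convergent block multiplication. Also,
\begin{equation}\label{eq:comm}
[g,P]_{\bn+\bv,\bn}=\big(g(\bn+\bv)-g(\bn)\big)P_{\bv,\bo}.
\end{equation}
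In particular $[X_2,P]$ is the convolution with the summable sequence
$v_2P_{\bv,\bo}$, so it is bounded and periodic.

\begin{lemma}\label{lem:switch}
For every switch function $\Lambda$ there is $V<\infty$ such that, for all
$v\in\Z$,
\[
\sum_{a\in\Z}\big(\Lambda(a+v)-\Lambda(a)\big)=v,\qquad
\sum_{a\in\Z}\abs{\Lambda(a+v)-\Lambda(a)}\le V\abs{v}.
\]
\end{lemma}

\begin{proof}
The function $d(a):=\Lambda(a+1)-\Lambda(a)$ has finite support and sum $1$. Put
$V:=\sum_a\abs{d(a)}$, and note that $\Lambda(\,\cdot+v)-\Lambda$ is
$\operatorname{sgn}(v)$ times a sum of $\abs{v}$ translates of $d$.
\end{proof}

\begin{lemma}\label{lem:stripe}
Let $B$ be a bounded operator such that $B_{\bm+\bp,\bn+\bp}=B_{\bm,\bn}$
whenever $p_1=0$. Then $\chi_{1,L}B[\Lambda_2,P]\chi_{1,L}$ is trace class, and
\[
\Tr\big(\chi_{1,L}B[\Lambda_2,P]\chi_{1,L}\big)
=\sum_{\abs{a}\le L/2}\tr\big(B[X_2,P]\big)_{(a,0),(a,0)}.
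\]
\end{lemma}

\begin{proof}
By \eqref{eq:comm} and Lemmas \ref{lem:P} and \ref{lem:switch}, the norms of all
the blocks of $[\Lambda_2,P]\chi_{1,L}$ add up to at most
$LV\sum_{\bv}\abs{v_2}\abs{P_{\bv,\bo}}<\infty$. Each block has rank at most
$2N$, so this operator is trace class, and the first claim follows. The trace in
question is
\[
\sum_{\abs{n_1}\le L/2}\ \sum_{n_2\in\Z}\ \sum_{\bv}
\tr\big(B_{\bn,\bn+\bv}P_{\bv,\bo}\big)\big(\Lambda_2(n_2+v_2)-\Lambda_2(n_2)\big),
\]
and it converges absolutely by the same bound. As $B_{\bn,\bn+\bv}$ does not
depend on $n_2$, summing over $n_2$ replaces the last factor by $v_2$. Since
$v_2P_{\bv,\bo}=[X_2,P]_{\bn+\bv,\bn}$, this is the stated formula.
\end{proof}

\section{Proof of the main results}

For any operator $Y$ one has $P[P,Y]=PYP^\perp$ and $[P,Y]P=-P^\perp YP$.
Therefore, for real polynomially bounded $f$ and $g$,
\begin{equation}\label{eq:Im}
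K(f,g)=-\iu(A-A^*),\qquad A:=PfS_zP^\perp gP=PfS_zP^\perp[g,P],
\end{equation}
where $A^*=PgP^\perp S_zfP$ is the formal adjoint. In particular
$\tr K(f,g)_{\bn,\bn}=2\im\tr A_{\bn,\bn}$.

The operator $R:=P^\perp X_2P=P^\perp[X_2,P]$ is bounded and periodic. We define
the \emph{torque profile} by
\begin{equation}\label{eq:t}
t(\bm):=2\im\tr\big(P_{\bo,\bm}\,S_z\,R_{\bm,\bo}\big),\qquad\bm\in\Z^2 .
\end{equation}
It decays rapidly, by Lemma~\ref{lem:P} and $\abs{R_{\bm,\bo}}\le\norm{R}$. For
$g=X_2$ we have $A=PfS_zR$, and the periodicity of $P$ and $R$ gives
\begin{equation}\label{eq:conv}
\tr K(f,X_2)_{\bn,\bn}=\sum_{\bm}t(\bm)\,f(\bn+\bm).
\end{equation}
We shall use this formula with $f=1$, $f=X_1$ and $f=\Lambda_1$.

\subsection{Proof of Lemma~\ref{lem:torque}}
By \eqref{eq:Im}, $\Tor=-\iu(PS_zR-R^*S_zP)$, which is bounded and periodic.
Its diagonal blocks are thus all equal, whence
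$\tau(\Tor)=\tr(\Tor)_{\bo,\bo}$. \qed

\subsection{Proof of Theorem~\ref{thm:torque}}
By \eqref{eq:conv} with $f=1$, we have $\tau(\Tor)=\sum_{\bm}t(\bm)$. Periodicity
and $RP=R$ give
\[
\sum_{\bm}R_{\bm,\bo}P_{\bo,\bm}=\sum_{\bm}R_{\bo,-\bm}P_{-\bm,\bo}=R_{\bo,\bo}.
\]
Since $X_2$ vanishes at the origin, $R_{\bo,\bo}=-(PX_2P)_{\bo,\bo}$, which is a
Hermitian matrix. A product of two Hermitian matrices has real trace, so
\begin{equation}\label{eq:zero}
\sum_{\bm}t(\bm)=2\im\tr\big(S_zR_{\bo,\bo}\big)=0 ,
\end{equation}
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part (2).} In $\Sig=-\iu(PX_1S_zR-R^*S_zX_1P)$ every factor is periodic
except $X_1$, for which $(X_1)_{\bm,\bn}=(X_1+p_1)_{\bm-\bp,\bn-\bp}$. This
proves \eqref{eq:cov}. By \eqref{eq:conv} and \eqref{eq:zero},
\[
\tr(\Sig)_{\bn,\bn}=\sum_{\bm}t(\bm)(n_1+m_1)=\sum_{\bm}m_1\,t(\bm)
\]
does not depend on $\bn$. Hence $\sigma_K^{s_z}$ exists, and
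\begin{equation}\label{eq:sigma}
\sigma_K^{s_z}=\Tr(\chi_1\Sig\chi_1)=\sum_{\bm}m_1\,t(\bm).
\end{equation}

\medskip
\noindent\emph{Parts (1) and (3).} Lemma~\ref{lem:stripe} applies to
$B=P\Lambda_1S_zP^\perp$. Together with \eqref{eq:Im}, it shows that
$\chi_{1,L}\Gop(\Lambda_1,\Lambda_2)\chi_{1,L}$ is trace class and gives the
first equality in
\begin{align*}
\Tr\big(\chi_{1,L}\Gop(\Lambda_1,\Lambda_2)\chi_{1,L}\big)
&=\sum_{\abs{a}\le L/2}\tr K(\Lambda_1,X_2)_{(a,0),(a,0)}\\
&=\sum_{\abs{a}\le L/2}\ \sum_{\bm}t(\bm)\big(\Lambda_1(a+m_1)-\Lambda_1(a)\big).
\end{align*}
The second equality follows from \eqref{eq:conv} and \eqref{eq:zero}. By
Lemma~\ref{lem:switch}, the last sum, extended to all $a\in\Z$, converges
absolutely: it is dominated by $V\sum_{\bm}\abs{m_1}\abs{t(\bm)}<\infty$. So the
limit $L\to\infty$ exists, and we may sum over $a$ first.
Lemma~\ref{lem:switch} and \eqref{eq:sigma} then yield
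\[
G_K^{s_z}(\Lambda_1,\Lambda_2)=\sum_{\bm}m_1\,t(\bm)=\sigma_K^{s_z}.
\]
The right-hand side is finite and involves neither switch function. \qed

\appendix

\section{A model with non-zero torque-response operator}\label{app:example}

This example serves only to show that the sign in \eqref{eq:cov} matters. Take
$N=1$, $\mu=0$ and $h(\bk)=s_z\cos k_2+s_x\sin k_2$, with $s_x,s_z$ the Pauli
matrices. The corresponding $H$ has finite range and spectrum $\{-1,1\}$, so
Assumption~\ref{ass:H} holds, and $p=\frac12(1-h)$.

Write $p'=\partial p/\partial k_2$ and $p^\perp=1-p$. In the Fourier
representation $R$ is multiplication by $\iu p^\perp p'$, so $\Tor$ is
multiplication by $pS_zp^\perp p'+p'p^\perp S_zp$. Differentiating $p^2=p$ gives
$p'=p^\perp p'p+pp'p^\perp$. Hence the trace of this matrix is
$\tr(S_zp')=\frac12\sin k_2$. Thus $\Tor\ne0$, although its trace per unit volume
vanishes.

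\end{document}
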